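\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Modulus of continuity of minimal graphs]
{The Modulus of Continuity of Minimal Graphs\\ in the Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ solve the Dirichlet problem for minimal graphs in the hyperbolic space over a bounded mean convex Lipschitz domain $\Omega\subset\R^n$. We bound $f^n\sqrt{1+|\nabla f|^2}$ from above and below by the reciprocal of an explicit potential of the mean curvature of $\partial\Omega$. This determines the modulus of continuity of $f$ up to constants and gives a necessary and sufficient condition for each H\"older exponent. For a smooth boundary whose mean curvature has maximal vanishing order $m$, the best exponent is $1/\min\{m+2,n+1\}$, with a logarithmic gain exactly when $m=n-1$.
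\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Complete area-minimizing hypersurfaces in $\mathbb H^{n+1}$ with a prescribed asymptotic boundary were constructed by Anderson \cite{An}. Their regularity at infinity was studied by Hardt and Lin \cite{HL} and by Lin \cite{Lin}. In the half-space model, a vertical minimal graph over a bounded domain $\Omega\subset\R^n$, $n\ge2$, is given by a solution $f\in C(\bar\Omega)\cap C^\infty(\Omega)$ of
\begin{equation}\label{eq-main}
\begin{aligned}
\Delta f-\frac{f_if_j}{1+|\nabla f|^2}f_{ij}+\frac nf&=0\quad\text{in }\Omega,\\
f>0\quad\text{in }\Omega,\qquad f&=0\quad\text{on }\partial\Omega.
\end{aligned}
\end{equation}
Let $H$ be the sum of the principal curvatures of $\partial\Omega$ for the inner normal. Lin solved \eqref{eq-main} in $C^2$-domains with $H\ge0$ and showed that $f\in C^{1/2}(\bar\Omega)$ if $H>0$. In \cite[Remark 3.7]{Lin} he suggested that the H\"older exponent should in general be related to the vanishing order of $H$.

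Han, Shen and Wang \cite{HSW} proved
\[
[f]_{C^{1/(n+1)}(\bar\Omega)}\le[(n+1)\diam(\Omega)^n]^{\frac1{n+1}}
\]
for $C^2$-domains with $H\ge0$ and for convex domains. This exponent cannot be raised if $\partial\Omega$ has a flat piece. They also obtained the exponent $1/2$ for finite intersections of convex $C^2$-domains with $H>0$. For $C^{n+1,\alpha}$-domains, they gave a local $C^{1/i}$-estimate when the first nonzero coefficient in the expansion of Han and Jiang \cite{HJ} has order $i$. Later, Jian and Li \cite{JL} obtained the exponent $\max\{1/a,1/(n+1)\}$ for convex domains which, at each boundary point and in suitable coordinates, lie in $\{x_n\ge\eta|x'|^a\}$. Asymptotics at singular boundary points were studied in \cite{HSW2,SW}.

These H\"older estimates give sufficient conditions. In this paper we find the actual modulus of continuity of $f$ in every bounded mean convex Lipschitz domain.

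Write $d$ for the distance to $\partial\Omega$. We call $\Omega$ \emph{mean convex} if $d$ is superharmonic in $\Omega$. For $C^2$-domains this is equivalent to $H\ge0$ \cite{LLL}, and for Lipschitz domains to $H\ge0$ in the sense of distributions (Remark \ref{rem-def}). Convex domains are mean convex, and so are finite intersections of mean convex domains. Theorem \ref{thm-general} below shows that \eqref{eq-main} is uniquely solvable in all of them.

We say that $\Omega$ is \emph{$(L,R)$-Lipschitz} if each boundary point is the origin of orthonormal coordinates, called a chart, in which $\Omega\cap B_R=\{x_n>\varphi(x')\}\cap B_R$ for an $L$-Lipschitz function $\varphi$. If such a domain is mean convex, the first variation $Y\mapsto\int_{\partial\Omega}\dv_{\partial\Omega}Y\,dS$ is a vector measure (Lemma \ref{lem-approx}). Its total variation $\mu$ is the \emph{mean curvature measure}; for $C^2$-domains, $d\mu=H\,dS$. Set
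\begin{equation}\label{eq-U}
U(x,t)=\int_{\partial\Omega}\frac{d\mu(z)}{(|x-z|^2+t^2)^{n-1}}.
\end{equation}
Up to a constant factor, $t^{n-1}U$ is the hyperbolic Poisson integral of $\mu$. We write $A\approx B$ for $C^{-1}B\le A\le CB$. Our main result is a pair of pointwise estimates.

\begin{theorem}\label{thm-main}
Let $\Omega\subset\R^n$ be a bounded, mean convex, $(L,R)$-Lipschitz domain, and let $f$ solve \eqref{eq-main}. Then, for every $x\in\Omega$,
\begin{equation}\label{eq-grad}
f(x)^n\sqrt{1+|\nabla f(x)|^2}\approx\frac1{U(x,f(x))}
\end{equation}
and
\begin{equation}\label{eq-dist}
d(x)\approx\int_0^{f(x)}s^nU(x,s)\,ds.
\end{equation}
The constants depend only on $n$, $L$ and $\diam(\Omega)/R$.
\end{theorem}

Since $U$ has a positive lower bound, \eqref{eq-grad} implies that $f^n\sqrt{1+|\nabla f|^2}$ is bounded, which is the key estimate of \cite{HSW}. To describe the global regularity, put
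\[
\omega(\delta)=\sup_{\substack{x,z\in\bar\Omega\\|x-z|\le\delta}}|f(x)-f(z)|,
\qquad
\Psi(t)=t^{n+1}\min_{y\in\partial\Omega}U(y,t).
\]

\begin{theorem}\label{thm-modulus}
Under the assumptions of Theorem \ref{thm-main}, and with the same dependence of the constants,
\begin{equation}\label{eq-modulus}
\omega(\Psi(t))\approx t\quad\text{for }0<t\le R.
\end{equation}
For each $a\ge1$, the following are equivalent:
\begin{enumerate}
\item[(i)] $f\in C^{1/a}(\bar\Omega)$;
\item[(ii)] $f^a\in C^{0,1}(\bar\Omega)$;
\item[(iii)] there is $c>0$ with $U(y,t)\ge ct^{a-n-1}$ for all $y\in\partial\Omega$ and $0<t\le R$.
\end{enumerate}
\end{theorem}

For smooth boundaries, we obtain the relation that Lin asked for.

\begin{corollary}\label{cor-order}
Let $\Omega$ be a bounded smooth domain with $H\ge0$. Let $m\in\{0,2,4,\dots,\infty\}$ be the supremum of the vanishing orders of $H$ on $\partial\Omega$. Then, for small $\delta$ and with constants depending on $\Omega$,
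\[
\omega(\delta)\approx
\begin{cases}
\delta^{\frac1{m+2}}&\text{if }m<n-1,\\
(\delta/|\log\delta|)^{\frac1{n+1}}&\text{if }m=n-1,\\
\delta^{\frac1{n+1}}&\text{if }m>n-1.
\end{cases}
\]
\end{corollary}

Theorem \ref{thm-modulus} also gives new exponents for convex domains. For $\{x_1^4+x_2^4<1\}\cap B_{10}$ with $n\ge4$, the best exponent is $1/4$ (Remark \ref{rem-example}), whereas \cite{JL} gives $1/(n+1)$. The case $a=2$ concerns the Lipschitz continuity of $f^2$, which is relevant to the Chaplygin gas; see \cite{Se} and \cite[Section 4]{HSW}. Here we can remove convexity from \cite[Theorem 1.2]{HSW} and add a converse.

\begin{corollary}\label{cor-half}
In a bounded mean convex Lipschitz domain, $f\in C^{1/2}(\bar\Omega)$ if and only if $\mu\ge c\,dS$ for some $c>0$.
\end{corollary}

The constants in Theorem \ref{thm-main} cannot depend on $n$ alone (Remark \ref{rem-thin}). The exponent $1/(n+1)$, however, requires no regularity of $\partial\Omega$ at all, and its best constant can be expressed through the inradius $r_\Omega=\max_{\bar\Omega}d$. Let $\tau_n=\int_0^1s^n(1-s^{2n})^{-1/2}ds$.

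\begin{theorem}\label{thm-general}
Let $\Omega\subset\R^n$ be any bounded mean convex domain. Then \eqref{eq-main} has a unique solution $f$. With $h=\max f$,
\[
h\le\min\{r_\Omega/\tau_n,\diam(\Omega)\},\qquad
[f]_{C^{1/(n+1)}(\bar\Omega)}\le[(n+1)h^n]^{\frac1{n+1}}.
\]
Both the bound on $h$ and the resulting bound on the seminorm fail if $\tau_n$ is replaced by a larger number.
\end{theorem}

To prove Theorem \ref{thm-main}, we follow Lin in writing the hypersurface as a graph $x_n=u(x',t)$ over a vertical plane. We show that $u$ is uniformly Lipschitz, and that $t^{-n}u_t$ satisfies an approximate mean value formula in dimension $2n$ with source $\mu$. The errors are superlinear in $u_t$, which allows us to sum them over all scales.

Section \ref{sec-general} treats general mean convex domains and contains the proof of Theorem \ref{thm-general}. Theorem \ref{thm-main} is proved in Section \ref{sec-lip}, and Theorem \ref{thm-modulus} and its corollaries in Section \ref{sec-modulus}.

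\section{Mean Convex Domains without Regularity}\label{sec-general}

Throughout, $W=\sqrt{1+|\nabla f|^2}$ and $V(\xi)=\xi/\sqrt{1+|\xi|^2}$. Besides standard elliptic theory \cite{GT}, we use two known results. Let $\Omega$ be bounded and smooth, with $H>0$.
\begin{enumerate}
\item[(A)] Problem \eqref{eq-main} has a solution, and $\nabla f/W$ extends continuously to $\bar\Omega$ and equals the inner unit normal on $\partial\Omega$ \cite{HL,Lin}.
\item[(B)] This solution satisfies $f^nW\le(\max f)^n$ in $\Omega$ \cite[Lemma 2.4]{HSW}.
\end{enumerate}

We also note a comparison principle. If $f_1$ and $f_2$ solve the equation near a local maximum point of $f_1-f_2$, then their gradients agree there, and the equation gives $f_1\le f_2$ at that point. Hence solutions of \eqref{eq-main} are unique and increase with the domain. Comparison with hemispheres gives
\begin{equation}\label{eq-hemi}
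d\le f\le\diam(\Omega).
\end{equation}

We first approximate $\Omega$ by smooth sets. The construction uses an $(n-1)$-plurisubharmonic exhaustion, as in the work of Harvey and Lawson \cite{HaL}.

\begin{lemma}\label{lem-approx}
Let $\Omega$ be bounded and mean convex. For large $j$, there are smooth open sets $\Omega_j$ with positive boundary mean curvature such that
\[
\{x\in\Omega:d\ge2/j\}\subset\Omega_j\subset\{x\in\Omega:d>1/(2j)\}.
\]
If $\Omega$ is $(L,1)$-Lipschitz, then $\Omega_j$ is $(L+1,1/10)$-Lipschitz and the first variation of $\partial\Omega$ is a measure. Moreover, along a subsequence, the mean curvature measures $\mu_j$ converge weakly to a measure $\bar\mu$ with $\mu\le\bar\mu\le C(L)\mu$.
\end{lemma}

\begin{proof}
The function $d$ is locally semiconcave in $\Omega$. Almost everywhere it is twice differentiable, with $D^2d\,\nabla d=0$, $D^2d\le I/d$ and $\Delta d\le0$. At such points,
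\[
D^2(d^{-n})=nd^{-n-1}\Big(-D^2d+\frac{n+1}d\nabla d\otimes\nabla d\Big).
\]
The matrix in parentheses has eigenvalues $(n+1)/d$ and $k_1,\dots,k_{n-1}$, where $k_i\ge-1/d$ and $\sum k_i\ge0$. So any $n-1$ of its eigenvalues have a nonnegative sum, and its trace on any hyperplane is nonnegative. Since $d^{-n}$ is locally semiconvex, the trace of $D^2(d^{-n})$ on any fixed hyperplane is a nonnegative distribution.

Let $\psi_j$ be the sum of $|x|^2$ and a mollification of $d^{-n}$ at a sufficiently small scale. Choose a regular value $c_j\in(j^n,j^n+1)$ of $\psi_j$, and set
\[
\Omega_j=\{x\in\Omega:d>1/(2j),\ \psi_j<c_j\}.
\]
For large $j$, the stated inclusions hold and $\partial\Omega_j\subset\{\psi_j=c_j\}$. The trace of $D^2\psi_j$ on every hyperplane is positive, so $\partial\Omega_j$ has positive mean curvature.

Now let $\Omega$ be $(L,1)$-Lipschitz and fix a chart. The exterior cone at the nearest boundary point shows that $|\nabla'd|\le L\partial_nd$ a.e.\ in $\Omega\cap B_{1/4}$. Mollification preserves this convex cone of gradients. In the layer $1/(2j)\le d\le2/j$ we have $|\nabla d^{-n}|\ge cj^{n+1}$, while $\nabla|x|^2$ is bounded. Hence $|\nabla'\psi_j|\le-(L+1)\partial_n\psi_j$ in this layer inside $B_{1/5}$. It follows that $\Omega_j\cap B_{1/5}$ is the part of $B_{1/5}$ above an $(L+1)$-Lipschitz graph $x_n=\varphi_j(x')$, and $\varphi_j\to\varphi$ uniformly near $0$.

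Near $0$, the measures $\dv V(\nabla\varphi_j)$ are nonnegative, and they have bounded mass because $|V|\le1$. Test them with $\zeta(\varphi_j-\varphi)$, where $\zeta$ is a cutoff, and use $\nabla\varphi_j\rightharpoonup\nabla\varphi$. We get
\[
\int\zeta\,\big(V(\nabla\varphi_j)-V(\nabla\varphi)\big)\cdot\nabla(\varphi_j-\varphi)\to0.
\]
So $\nabla\varphi_j\to\nabla\varphi$ in $L^2_{\rm loc}$, and the first variations of $\partial\Omega_j$ converge to that of $\partial\Omega$. Thus, if $\nu_j$ is the inner normal, $\nu_j\mu_j$ converges weakly to a vector measure with total variation $\mu$. This gives $\mu\le\bar\mu$. The reverse bound follows from $\nu_j\cdot e_n\ge c(L)>0$ in each chart.
\end{proof}

\begin{remark}\label{rem-def}
The proof shows that $\dv V(\nabla\varphi)\ge0$ in the charts of a mean convex Lipschitz domain. Conversely, assume this inequality, and suppose that $\Delta d(x)>0$ at a point of twice differentiability. Then a smooth hypersurface of negative mean curvature touches $\{d\ge d(x)\}$ from inside at $x$. Its translate touches $\bar\Omega$ from inside at the boundary point nearest to $x$, which contradicts the weak comparison principle. So $\Delta d\le0$ a.e., and $d$ is superharmonic by semiconcavity.
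\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-general}]
Pass to an increasing subsequence of the $\Omega_j$. Let $f_j$ be the solution in (each component of) $\Omega_j$, extended by zero. The $f_j$ increase, and by (B) and \eqref{eq-hemi} the functions $f_j^{n+1}$ are uniformly Lipschitz on $\R^n$. So $f_j$ converges uniformly to some $f$, which vanishes outside $\Omega$ and satisfies $f\ge d$ in $\Omega$. By (B), the equation is locally uniformly elliptic, so the convergence is smooth in $\Omega$. Thus $f$ solves \eqref{eq-main}, and
\begin{equation}\label{eq-B}
f^nW\le h^n.
\end{equation}
In particular $|\nabla f^{n+1}|\le(n+1)h^n$. Since $|s-t|^{n+1}\le|s^{n+1}-t^{n+1}|$ for $s,t\ge0$, the seminorm bound follows.

To bound $h$, we integrate \eqref{eq-B} in the manner of Payne and Philippin \cite{PP}. Where $f<h$, it says that $h\int_0^{f/h}s^n(1-s^{2n})^{-1/2}ds$ has gradient at most $1$. Along the segment from a maximum point of $f$ to a nearest boundary point, this gives $h\tau_n\le r_\Omega$.

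Finally, take $\Omega=B'_T\times(-1,1)$, where $B'_T$ is a ball in $\R^{n-1}$. As $T\to\infty$, the solutions increase to a bounded solution $f_\infty$ in the slab, with zero boundary values. By comparison, $f_\infty$ is invariant under translations in $x'$. The resulting ODE has the first integral $f_\infty^n\sqrt{1+f_\infty'^2}=h_\infty^n$, where $h_\infty=\max f_\infty$. Hence $h_\infty=1/\tau_n$, and $f_\infty^{n+1}/d\to(n+1)h_\infty^n$ at the boundary. So neither bound can be improved.
\end{proof}

\section{Lipschitz Domains}\label{sec-lip}

Until the last paragraph of the proof of Theorem \ref{thm-main}, $\Omega$ is a smooth $(L,1)$-Lipschitz open set with $H>0$ and diameter at most $D$. All constants depend only on $n$, $L$ and $D$. Put $\theta=1/W$. By (B),
\begin{equation}\label{eq-theta}
cf^n\le\theta\le1,\qquad d\le f\le Cd^{\frac1{n+1}}.
\end{equation}

In a chart, let $\sigma=\dv V(\nabla\varphi)\,dx'=H\,dx'$. This measure is comparable to the projection of $\mu$. Testing it with a cutoff, and covering if $r$ is large, we get $\mu(B_r(x))\le Cr^{n-2}$. Minkowski's formula gives $(n-1)|\partial\Omega|\le D\mu(\partial\Omega)$, so $\mu(\partial\Omega)\ge c$. By Fubini's theorem,
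\begin{equation}\label{eq-layer}
U(x,t)\approx\int_t^\infty\mu(B_r(x))\,r^{1-2n}dr.
\end{equation}
Consequently,
\begin{equation}\label{eq-Ubounds}
c\le U(x,t)\le Ct^{-n}\quad\text{for }x\in\bar\Omega,\ 0<t\le D.
\end{equation}
We will also use that $U(x,t)\approx U(z,s)$ if $s\approx t$ and $|x-z|\le Ct$.

Fix a chart at $0\in\partial\Omega$. The first lemma combines the equations for the unit normal, used for gradient estimates in \cite{GS}, with a cutoff argument in the spirit of \cite{Ko}.

\begin{lemma}\label{lem-graph}
There is $r_1>0$ such that
\[
\{(x,f(x)):x\in\Omega\cap B_{1/4},\ |x'|<r_1,\ f(x)<r_1\}
\]
is a graph $x_n=u(x',t)$ over $B'_{r_1}\times(0,r_1)$, with $|\nabla u|\le C$ and $u_t\approx\theta$.
\end{lemma}

\begin{proof}
Let $g$ be the Euclidean metric of the graph $\Sigma$ of $f$, and set $\cL=g^{ij}\partial_{ij}$, so that $\cL f=-n/f$. With respect to the upward normal $\mathbf n=(-\nabla f,1)/W$, the mean curvature of $\Sigma$ is $\kappa=-n\theta/f$. If $A$ is the second fundamental form, then
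\[
\Delta_\Sigma=\cL+\frac nf\langle\nabla f,\nabla\,\cdot\,\rangle_g,\qquad
\Delta_\Sigma\mathbf n=-|A|^2\mathbf n-\nabla_\Sigma\kappa.
\]
For a constant vector $e$, the symmetry of $A$ gives $\nabla_\Sigma\theta\cdot e=\langle\nabla f,\nabla(\mathbf n\cdot e)\rangle_g$. Therefore, with $\nu=f_{x_n}/W$ and $q=|A|^2-\kappa^2/n\ge0$,
\begin{equation}\label{eq-jacobi}
\cL\nu=-q\nu,\qquad\cL\theta=-\Big(q+\frac n{f^2}\Big)\theta.
\end{equation}

Let $2\lambda=(1+L^2)^{-1/2}$, $k=1+\lambda$, $v=\lambda-\nu$ and $G=v_+^k$. By (A), $G$ vanishes near $\partial\Omega\cap\bar B_{1/2}$. We have $\cL v=q(\lambda-v)$. Where $v>0$, the bound $v\le k$ gives $k(\lambda/v-1)\ge-1$, and hence
\begin{equation}\label{eq-G}
\frac{\cL G}G\ge-q+\frac\lambda k|\nabla\log G|_g^2.
\end{equation}
Fix $\beta>0$ with $2k\beta^2\le\lambda$. In $\Omega\cap B_{1/2}$, set
\[
\zeta=\tfrac14-|x|^2,\qquad Z=\zeta^{n+\beta}f^{-\beta},\qquad F=ZG/\theta.
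\]
If $F\not\equiv0$, it has a positive interior maximum. There $\nabla\log\theta=\nabla\log Z+\nabla\log G$. By \eqref{eq-jacobi} and \eqref{eq-G},
\begin{align*}
0\ge\cL\log F&=\frac{\cL Z}Z+\frac{\cL G}G-\frac{\cL\theta}\theta+2\langle\nabla\log Z,\nabla\log G\rangle_g\\
&\ge\frac n{f^2}+\cL\log Z-\frac k\lambda|\nabla\log Z|_g^2\ \ge\ \frac{n-1}{f^2}-\frac C{\zeta^2}.
\end{align*}
In the last step we used $\cL\log f\le0$ and $|\nabla f|_g\le1$. So $\zeta\le Cf$ at the maximum point, and $\max F\le C\sup f^nW\le C$ by \eqref{eq-theta}. Hence $G\le Cf^\beta$ in $\Omega\cap B_{1/4}$.

It follows that, for some $t_0>0$, we have $f_{x_n}\ge\nu\ge\lambda/2$ in $\Omega\cap B_{1/4}\cap\{f\le t_0\}$. Take $t_0$ and $|x'|$ small. Along the ray from $(x',\varphi(x'))$ in the direction $e_n$, the function $f$ increases from $0$ to $t_0$ within distance $2t_0/\lambda$, and it cannot return below $t_0$ inside $B_{1/4}$. This defines $u$. Finally, $\sqrt{1+|\nabla u|^2}=1/\nu$ and $u_t=\theta/\nu$.
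\end{proof}

We now regard $\theta$ as a function of $(x',t)$, and write
\[
w=u_t,\qquad V(\nabla u)=(b,\theta),\qquad\Theta(r)=w(0,r),\qquad p(r)=\nabla'u(0,r).
\]
In these variables the minimal surface equation is
\begin{equation}\label{eq-u}
\dv'b=\frac{n\theta}t-\theta_t.
\end{equation}
By (A), $b\to V(\nabla\varphi)$ and $\theta\to0$ uniformly as $t\to0$.

The equation is uniformly elliptic and invariant under $u\mapsto u(r\,\cdot)/r$. Interior estimates therefore give $|D^ju|\le C_jt^{1-j}$, for $j\ge1$, in $B'_{3r_1/4}\times(0,3r_1/4)$. Differentiation in $t$ yields a homogeneous linear equation for $w>0$, whose coefficients obey scale-invariant bounds. By the Harnack inequality and Schauder estimates, there is an integer $N\ge n$ such that, in $B'_{r_1/2}\times(0,r_1/2)$,
\begin{equation}\label{eq-harnack}
t|\nabla w|+t^2|D^2w|\le Nw,\qquad|b_t|+|\theta_t|\le Cw/t.
\end{equation}
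By \eqref{eq-theta}, $cr^n\le\Theta(r)\le C$. In the next four lemmas, $0<r\le r_0$, where $r_0\le r_1/16$ is a small constant.

\begin{lemma}\label{lem-average}
For $0<t\le r$,
\begin{align}
\int_{B'_{2r}}w(x',t)\,dx'&\le Cr^{n-1}(t/r)^{1/2}\Theta(r),\label{eq-av1}\\
\Theta(t)&\le Ct^{2-n}\sigma(B'_{2r})+C(t/r)^{1/2}\Theta(r).\label{eq-av2}
\end{align}
\end{lemma}

\begin{proof}
Rescale to $r=1$, and write $\Theta=\Theta(1)$ and $J_\varrho(t)=\int_{B'_\varrho}w(x',t)\,dx'$. Given $\varrho'<\varrho\le4$, take a cutoff $\zeta\in C_c^\infty(B'_\varrho)$ equal to $1$ on $B'_{\varrho'}$, and set
\[
I(t)=\int\zeta\theta\,dx',\qquad M(t)=-\int\nabla\zeta\cdot b\,dx'.
\]
By \eqref{eq-u}, $M=nI/t-I'$. Hence
\begin{equation}\label{eq-ode}
cJ_{\varrho'}(t)\le I(t)=t^nI(1)+t^n\int_t^1s^{-n}M(s)\,ds.
\end{equation}
We have $M(0)=\int\zeta\,d\sigma$. By \eqref{eq-harnack},
\[
I(1)+|M(1)|\le C\Theta,\qquad|M'(t)|\le CJ_\varrho(t)/t.
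\]

Suppose that $J_\varrho(t)\le Ct^\alpha\Theta$ for some $\alpha\le-1/2$. Integrating $M'$ from $t$ to $1$ gives $|M(t)|\le Ct^\alpha\Theta$. Then \eqref{eq-ode} gives $J_{\varrho'}(t)\le Ct^{\alpha+1}\Theta$. By \eqref{eq-harnack}, the assumption holds for $\varrho=4$ and $\alpha=-N-1/2$. After $N+1$ steps, with radii decreasing to $2$, we reach \eqref{eq-av1}.

Next suppose that $\varrho\le2$, $1/2\le\alpha\le n-3/2$, and
\[
J_\varrho(t)\le Ct\sigma(B'_2)+Ct^\alpha\Theta.
\]
Integrating $M'$ from $0$ to $t$ gives $|M(t)|\le C\sigma(B'_2)+Ct^\alpha\Theta$. By \eqref{eq-ode}, $J_{\varrho'}$ then satisfies the displayed bound with $\alpha+1$ in place of $\alpha$. Starting from \eqref{eq-av1}, after $n-1$ steps we get
\[
J_1(t)\le Ct\sigma(B'_2)+Ct^{n-1/2}\Theta.
\]
Since $t^{n-1}\Theta(t)\le CJ_1(t)$ by \eqref{eq-harnack}, this proves \eqref{eq-av2}.
\end{proof}

Next we show that $u$ is almost affine at the scales where $\Theta$ is small.

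\begin{lemma}\label{lem-flat}
Let $\gamma=1/(4N)$. Then, in $B'_r\times(0,r]$,
\[
|\nabla u-(p(r),0)|\le C(r/t)^{1/4}\Theta(r)^\gamma.
\]
\end{lemma}

\begin{proof}
Write $\Theta=\Theta(r)$. Since $\nabla u$ is bounded, we may assume $\Theta\le1$. Set $K=\Theta^{-1/(N+1)}$. From $\Theta\ge cr^n$ and $N\ge n$ we get $Kr\le Cr^{1/(N+1)}<r_1/2$, if $r_0$ is small. For $|x'|\le r$, \eqref{eq-harnack} gives
\begin{align*}
r|D^2u(x',r)|&\le r|D^2u(x',Kr)|+r\int_r^{Kr}|D^2w(x',s)|\,ds\\
&\le\frac CK+CK^N\Theta\le C\Theta^{\frac1{N+1}}.
\end{align*}
Hence $|\nabla u(x',r)-(p(r),0)|\le C\Theta^\gamma$. Integrating $\nabla w$ in $t$ and using \eqref{eq-harnack} again, we find
\[
|\nabla u(x',t)-\nabla u(x',r)|\le C\min\{1,(r/t)^N\Theta\}\le C(r/t)^{1/4}\Theta^\gamma.\qedhere
\]
\end{proof}

We come to the mean value formula. Fix a smooth function $\chi\ge0$ on $[0,\infty)$, with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. For $p\in\R^{n-1}$, let
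\[
\rho_p=\big(|x'|^2+(p\cdot x')^2+t^2\big)^{1/2},\qquad
P(r,p)=\frac{r^{-2n}}{\sqrt{1+|p|^2}}\int_{t>0}\chi(\rho_p/r)\,w\,dx'dt,
\]
and set $P(r)=P(r,p(r))$. By \eqref{eq-av1} and \eqref{eq-harnack},
\begin{equation}\label{eq-P}
P(r)\approx r^{-n}\Theta(r).
\end{equation}

\begin{lemma}\label{lem-mean}
There are numbers $\ell(r)$ such that
\begin{gather}
|P(r/2)-P(r)-\ell(r)|\le Cr^{-n}\Theta(r)^{1+\gamma},\label{eq-mean}\\
cr^{2-2n}\sigma(B'_{cr})\le\ell(r)\le Cr^{2-2n}\sigma(B'_r).\label{eq-ell}
\end{gather}
\end{lemma}

\begin{proof}
Rescale to $r=1$, and write $p=p(1)$ and $\Theta=\Theta(1)$. Define
\[
\phi(\rho)=\int_\rho^\infty\tau^{1-2n}\int_\tau^{2\tau}s^{2n-1}\chi(s)\,ds\,d\tau.
\]
Then $\phi\ge0$, $\phi>0$ on $[0,1/2]$, and $\phi=0$ on $[1,\infty)$. Near $0$, $\phi$ is an even quadratic polynomial. Moreover,
\[
-\phi''-\frac{2n-1}\rho\phi'=2^{2n}\chi(2\rho)-\chi(\rho).
\]
The function $\Phi=\phi(\rho_p)$ is smooth and even in $t$. The number $\ell(1)=\int\Phi(x',0)\,d\sigma$ satisfies \eqref{eq-ell}.

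As $t\to0$, the integral $\int\Phi\dv'b\,dx'$ tends to $\ell(1)$, and it vanishes for $t\ge1$. Differentiate it in $t$, use \eqref{eq-u} in the term containing $\Phi_t$, and integrate by parts. This gives
\begin{equation}\label{eq-identity}
\ell(1)=\int_{t>0}\Big[\nabla'\Phi\cdot b_t-\theta\Big(\Phi_{tt}+\frac nt\Phi_t\Big)\Big]dx'dt.
\end{equation}
The integral converges absolutely by \eqref{eq-harnack} and \eqref{eq-av1}. The boundary term $\int\Phi_t\theta\,dx'$ vanishes as $t\to0$.

Let $W_p=\sqrt{1+|p|^2}$, $g_p^{ij}=\delta_{ij}-p_ip_j/W_p^2$ for $i,j<n$, and $E=|\nabla u-(p,0)|$. Since $b_t$ is the $x'$-part of $DV(\nabla u)\nabla w$, we have
\[
b^i_t=W_p^{-1}g_p^{ij}w_j+O(Ew/t),\qquad\theta=W_p^{-1}w+O(Ew).
\]
By Lemma \ref{lem-flat} and \eqref{eq-av1},
\[
\int_0^1\!\!\int_{B'_1}\frac{Ew}t\,dx'dt\le C\Theta^{1+\gamma}\int_0^1t^{-3/4}dt\le C\Theta^{1+\gamma}.
\]
Insert these relations in \eqref{eq-identity} and integrate by parts in $x'$:
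\[
\ell(1)=-\frac1{W_p}\int_{t>0}w\Big(g_p^{ij}\Phi_{ij}+\Phi_{tt}+\frac nt\Phi_t\Big)dx'dt+O(\Theta^{1+\gamma}).
\]
The matrix $(g_p^{ij})$ is the inverse of $I+p\otimes p$. So the expression in parentheses equals $\phi''+\frac{2n-1}\rho\phi'$ at $\rho=\rho_p$, and
\[
\ell(1)=P(1/2,p)-P(1,p)+O(\Theta^{1+\gamma}).
\]
Finally, $|p(1/2)-p|\le C\Theta$ by \eqref{eq-harnack}. With \eqref{eq-av1}, this gives $|P(1/2,p)-P(1/2)|\le C\Theta^2$.
\end{proof}

We now sum \eqref{eq-mean} over dyadic scales.

\begin{lemma}\label{lem-sum}
We have $\Theta(r)\approx r^nU(0,r)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that for each $\varepsilon>0$ there is $c_\varepsilon>0$ such that
\begin{equation}\label{eq-large}
\Theta(t)\ge\varepsilon,\ t\le r_0\quad\Longrightarrow\quad t^nU(0,t)\ge c_\varepsilon.
\end{equation}
Choose $\delta\in(0,1)$ so that the last term in \eqref{eq-av2} is at most $\varepsilon/2$ when $t=\delta r$. If $t\ge\delta r_0$, then \eqref{eq-large} follows from \eqref{eq-Ubounds}. Otherwise, \eqref{eq-av2} with $r=t/\delta$ gives $\sigma(B'_{2t/\delta})\ge c\varepsilon t^{n-2}$, and \eqref{eq-large} follows from \eqref{eq-U}.

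\emph{Step 2.} Put $s_k=2^{-k}r_0$, $\Theta_k=\Theta(s_k)$, $P_k=P(s_k)$ and $\ell_k=\ell(s_k)$. By \eqref{eq-P} and \eqref{eq-harnack}, it suffices to prove $P_l\approx U(0,s_l)$ for each $l\ge0$.

Let $\varepsilon>0$ be fixed below. Let $j$ be the least index in $\{0,\dots,l\}$ such that $\Theta_k<\varepsilon$ for all $j\le k<l$. Set
\[
S=\max_{j\le k\le l}P_k,\qquad\Lambda=P_j+\sum_{k=j}^{l-1}\ell_k.
\]
For $j\le k<l$, we have $\Theta_k\le\varepsilon\min\{1,y_k\}$, where $y_k=Cs_k^nS/\varepsilon$. The $y_k$ form a geometric sequence with ratio $2^{-n}$. Hence the errors in \eqref{eq-mean}, for $j\le k<l$, add up to at most
\[
C\sum_{k=j}^{l-1}s_k^{-n}\Theta_k^{1+\gamma}
\le C\varepsilon^\gamma S\sum_k\min\{y_k^{-1},y_k^\gamma\}\le C_0\varepsilon^\gamma S,
\]
where $C_0$ is independent of $\varepsilon$, $j$ and $l$. Fix $\varepsilon$ with $C_0\varepsilon^\gamma\le1/4$. Since $\ell_k\ge0$, summing \eqref{eq-mean} gives
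\[
S\le\Lambda+S/4,\qquad|P_l-\Lambda|\le S/4.
\]
Therefore $|P_l-\Lambda|\le\Lambda/3$.

\emph{Step 3.} It remains to show that $\Lambda\approx U(0,s_l)$. Either $j=0$ or $\Theta_{j-1}\ge\varepsilon$. In both cases, \eqref{eq-Ubounds}, \eqref{eq-harnack}, \eqref{eq-P} and \eqref{eq-large} give
\[
P_j\approx s_j^{-n}\approx U(0,s_j).
\]
A dyadic decomposition of \eqref{eq-U} yields
\[
U(0,s_l)\approx U(0,s_j)+\sum_{k=j}^ls_k^{2-2n}\sigma(B'_{s_k}).
\]
By \eqref{eq-ell}, $\Lambda$ is at most a constant times the right-hand side. Conversely, there is a fixed integer $k_0\ge1$ such that $C\ell_k$ dominates the term of index $k+k_0$. The first $k_0$ terms are bounded by $Cs_j^{-n}\le CP_j$, because $\sigma(B'_s)\le Cs^{n-2}$. So $U(0,s_l)\le C\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The statement is scale invariant. We first keep the standing assumptions of this section. Let $x\in\Omega$ and $t=f(x)$. If $t\ge r_0$, both sides of \eqref{eq-grad} and \eqref{eq-dist} are comparable to $1$, by \eqref{eq-theta} and \eqref{eq-Ubounds}.

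Let $t<r_0$, and take a chart at a boundary point nearest to $x$. Then $|x|=d(x)\le t$, so $x_n=u(x',t)$ by Lemma \ref{lem-graph}. By \eqref{eq-harnack} and Lemma \ref{lem-sum},
\[
\theta(x)\approx w(x',t)\approx\Theta(t)\approx t^nU(0,t)\approx t^nU(x,t).
\]
This is \eqref{eq-grad}.

Next, let $y=(x',\varphi(x'))$, so that $|x-y|\approx d(x)$. The point $(x',u(x',s))$ lies within $Cs$ of $y$. Applying \eqref{eq-grad} at that point gives $w(x',s)\approx s^nU(y,s)$. Hence
\[
d(x)\approx\int_0^tw(x',s)\,ds\approx\int_0^ts^nU(y,s)\,ds.
\]
For $z\in\partial\Omega$ we have $|z-y|\le C|z-x|$, so $U(x,s)\le CU(y,s)$. In the other direction, by \eqref{eq-Ubounds}, the range $s<\delta d(x)$ contributes at most $C\delta d(x)$ to the last integral. This is absorbed if $\delta$ is a small constant. For $s\ge\delta d(x)$, we have $U(y,s)\approx U(x,s)$. This proves \eqref{eq-dist}.

We record one more consequence. Integrating \eqref{eq-av1} in the height, with $r=t$, gives
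\[
\int_{B'_t}\big(u(x',t)-\varphi(x')\big)dx'\le Ct^n\Theta(t).
\]
So, by Lemma \ref{lem-sum}, for every $y\in\partial\Omega$ and $0<t\le r_0$ there is $x\in\Omega$ with
\begin{equation}\label{eq-point}
f(x)=t,\qquad d(x)\le Ct^{n+1}U(y,t).
\end{equation}

Now let $\Omega$ be any bounded mean convex $(L,1)$-Lipschitz domain. After a dilation by $10$, the above applies with uniform constants to the sets $\Omega_j$ of Lemma \ref{lem-approx}. The solutions $f_j$ converge to $f$ uniformly, and smoothly in the interior. The distance functions converge uniformly, and $\mu_j\rightharpoonup\bar\mu\approx\mu$. Therefore \eqref{eq-grad} and \eqref{eq-dist} pass to the limit. So do \eqref{eq-Ubounds} and, with a smaller $r_0$, \eqref{eq-point}.
\end{proof}

\begin{remark}\label{rem-thin}
The constants in Theorem \ref{thm-main} must depend on the geometry, even among convex domains. For $\Omega=B'_1\times(-\varepsilon,\varepsilon)$, symmetry gives $\nabla f(0)=0$, and Theorem \ref{thm-general} gives $f(0)\le\varepsilon/\tau_n$. The measure $\mu$ has bounded mass and is carried by $\{|x'|=1\}$. Hence $f^nWU=O(\varepsilon^n)$ at the origin.
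\end{remark}

\section{The Modulus of Continuity}\label{sec-modulus}

We first reduce the modulus of continuity to the growth of $f$ at the boundary.

\begin{lemma}\label{lem-omega}
Let $f$ solve \eqref{eq-main} in a bounded domain. Then
\[
\omega(\delta)=\max\{f(x):x\in\bar\Omega,\ d(x)\le\delta\},
\]
and $\omega(K\delta)\le(K+1)\omega(\delta)$ for every $K>0$.
\end{lemma}

\begin{proof}
Extend $f$ by zero, and let $|e|\le\delta$. Suppose that $f-f(\cdot+e)$ has a positive maximum over $\R^n$ at $x$. Then $x\in\Omega$. By the comparison principle of Section \ref{sec-general}, $x+e\notin\Omega$. So $d(x)\le\delta$ and the maximum equals $f(x)$.

Thus the modulus of continuity of the extension is at most $\max_{d\le\delta}f$, which in turn is at most $\omega(\delta)$. So all three quantities are equal. The modulus of continuity of a function on $\R^n$ is subadditive, which gives the last assertion.
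\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-modulus}]
We may take $R=1$. Let $0<t\le1$. We claim that $f(x)\ge t$ implies $d(x)\ge c\Psi(t)$. If $d(x)\ge t$, this follows from \eqref{eq-Ubounds}. Otherwise, let $y$ be a boundary point nearest to $x$. Since $U$ decreases in its second variable, \eqref{eq-dist} gives
\[
d(x)\ge ct^{n+1}U(x,t)\ge ct^{n+1}U(y,t)\ge c\Psi(t).
\]
By Lemma \ref{lem-omega}, $\omega(c\Psi(t)/2)\le t$, and so $\omega(\Psi(t))\le Ct$.

For $t\le r_0$, apply \eqref{eq-point} at a minimum point $y$ of $U(\cdot,t)$. It gives $\omega(C\Psi(t))\ge t$, and so $\omega(\Psi(t))\ge ct$. For $r_0\le t\le1$, the same bound follows from $\Psi(t)\approx\Psi(r_0)$. This proves \eqref{eq-modulus}.

If (i) holds, then $t\le C\omega(\Psi(t))\le C\Psi(t)^{1/a}$, which is (iii). Assume (iii). Since $d\le f$, we have $U(x,f(x))\ge cf(x)^{a-n-1}$ wherever $f\le1$. Then \eqref{eq-grad} gives $f^{a-1}W\le C$ there, and \eqref{eq-B} gives the same bound elsewhere. So the zero extension of $f^a$ is Lipschitz, which is (ii). Finally, (ii) implies (i) because $|s-t|^a\le|s^a-t^a|$ for $s,t\ge0$.
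\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-order}]
If $m\ge n$, there is a boundary point $y$ with $H(z)\le C|z-y|^n$. By \eqref{eq-layer}, $U(y,t)$ is bounded. With \eqref{eq-Ubounds}, this gives $\Psi(t)\approx t^{n+1}$.

Let $m\le n-1$. By compactness, $\sum_{k\le m}|\nabla^kH|\ge c$ on $\partial\Omega$. Apply Taylor's formula in local coordinates at $y$, and use the equivalence of norms on polynomials of degree at most $m$. Since $H=|H|$, we obtain
\[
\mu(B_r(y))\ge cr^{n-1+m}-Cr^{n+m}
\]
for small $r$, uniformly in $y\in\partial\Omega$. At a point of vanishing order $m$, we also have $\mu(B_r(y))\le Cr^{n-1+m}$. By \eqref{eq-layer}, for small $t$,
\[
\Psi(t)\approx t^{n+1}\int_t^1r^{m-n}dr.
\]
This is comparable to $t^{m+2}$ if $m<n-1$, and to $t^{n+1}|\log t|$ if $m=n-1$. In all three cases, the conclusion follows from \eqref{eq-modulus} and Lemma \ref{lem-omega}.
\end{proof}

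\begin{proof}[Proof of Corollary \ref{cor-half}]
If $\mu\ge c\,dS$, then \eqref{eq-layer} gives condition (iii) of Theorem \ref{thm-modulus} with $a=2$. Conversely, suppose that $t^{n-1}U(y,t)\ge c$ on $\partial\Omega$. Fix $y_0\in\partial\Omega$ and a small $r$. The integral
\[
\int_{\partial\Omega\cap B_r(y_0)}\frac{t^{n-1}\,dS(y)}{(|y-z|^2+t^2)^{n-1}}
\]
is bounded independently of $z$, $r$ and $t$. As $t\to0$, it tends to zero uniformly for $z\notin B_{2r}(y_0)$. Integrating against $d\mu(z)$ and letting $t\to0$, we get $\mu(B_{2r}(y_0))\ge cr^{n-1}$. Differentiation of measures then gives $\mu\ge c\,dS$.
\end{proof}

\begin{remark}\label{rem-example}
The computation in the proof of Corollary \ref{cor-order} uses neither smoothness nor integrality of $m$. Let $\Omega$ be a bounded mean convex Lipschitz domain and $0\le m<n-1$. Suppose that $\mu(B_r(y))\ge cr^{n-1+m}$ for all $y\in\partial\Omega$ and small $r$, and that the reverse inequality holds, with another constant, at one point. Then $\omega(\delta)\approx\delta^{1/(m+2)}$. For $\{x_1^4+x_2^4<1\}\cap B_{10}$ with $n\ge4$, this applies with $m=2$.
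\end{remark}

\end{document}
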